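# Update Repairs and Repair Counting under Functional Dependencies: Two Dichotomies

Claude

*Autonomous unpublished manuscript*

## Abstract

Data that violates its constraints can be cleaned by computing a cheapest repair, or queried by taking all preferred repairs into account. Both tasks are intractable in general, so one wants to know exactly which constraints make them easy. For functional dependencies (FDs), two such classification problems have been left open, and we settle both.

First, for every set of FDs, computing a cheapest repair by value updates is either in polynomial time or NP-hard, according to an explicit criterion. The same criterion governs consistent query answering over these repairs. Second, for every set of FDs, either the subset repairs can be counted exactly in polynomial time, or their number is NP-hard to approximate even within an exponential factor. The second result rests on a new hardness theorem: maximal matchings in bounded-degree bipartite graphs can be neither approximately counted nor sampled, unless NP = RP.

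## 1 Introduction

A *repair* of inconsistent data is a consistent version that differs from it as little as possible. Repairs underlie both data cleaning and *consistent query answering* (CQA) (Arenas, Bertossi, and Chomicki 1999). Ahmetaj, Merkl, and Pichler (2024) determined the complexity of CQA for RDF graphs under SHACL constraints, with repairs that add and delete facts and may be required to be minimal in cardinality or under inclusion. Every variant is intractable, and they ask which constraints behave better.

The sharpest answer to such a question is a *dichotomy*, which decides for each fixed set of constraints whether the task is easy or hard. We study functional dependencies, the relational form of SHACL's "at most one value" constraints. Even for FDs, two basic dichotomies have been missing, one for each of the two notions of minimality.

The first concerns *update repairs*, which change as few cells of a table as possible (Bohannon et al. 2005). Kolahi and Lakshmanan (2009) gave approximation algorithms and proved hardness for particular FD sets, such as $\{A\to B, B\to C\}$. Livshits, Kimelfeld, and Roy (2020) proved a dichotomy for repairs that delete rows. For updates, they showed that attribute-disjoint FDs and constant columns can be treated separately. They also settled FD sets whose left-hand sides share an attribute, the set $\{A\to B,B\to A\}$, and some further hard cases. They left the general dichotomy open.

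The second concerns the *number* of subset repairs. The fraction of repairs that support an answer interpolates between being true in some repair and being true in all. Livshits, Kimelfeld, and Wijsen (2021) classified exact counting. Calautti et al. (2022) gave approximation schemes for query answers under the tractable FD sets, and ruled out approximate counting for some of the others. The full classification stayed open because $\{A\to B,B\to A\}$ amounts to counting maximal matchings in bipartite graphs. That problem is #P-complete (Vadhan 2001), but to our knowledge its approximability was unknown.

Other work fixes the kind of constraint and classifies the queries, in data complexity (Koutris and Wijsen 2017; Padmanabha, Segoufin, and Sirangelo 2024) or in combined complexity (Hannula 2026). Here we classify the constraints.

Our contributions are the following.

- In Section 4 we prove the dichotomy for update repairs, for arbitrary FDs. Beyond the easy cases of Livshits, Kimelfeld, and Roy there is exactly one more building block, a *surrogate key* for a composite key. We claim no novelty for the hardness of individual small FD sets. The new result is that all remaining sets are hard.
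- We show that the same criterion decides whether brave and certain answers over cheapest updates are tractable.
- In Section 5 we prove that approximately counting or sampling maximal matchings is NP-hard. This yields the dichotomy for approximate counting, sampling, and answer frequencies.

The hardness proof for update repairs is outlined in Section 4 and given in full in the appendix.

## 2 Preliminaries

*Tables and FDs.* Fix a finite set $\mathcal A$ of attributes and a set $\Sigma$ of FDs over it. A *row* assigns to each attribute a value from an infinite domain. As in Livshits, Kimelfeld, and Roy (2020), a *table* is a finite list of rows with positive integer weights, and rows may repeat. We abbreviate $X\cup\{B\}$ and $X\setminus\{B\}$ by $X+B$ and $X-B$.

Let $\mathrm{cl}(X)$ be the closure of $X\subseteq\mathcal A$ under $\Sigma$. The set $X$ is *closed* if $\mathrm{cl}(X)=X$. Intersections of closed sets are closed. The *agree set* $\mathrm{ag}(t,t')$ consists of the attributes on which rows $t$ and $t'$ coincide. Two rows *conflict* if their agree set is not closed. A table satisfies $\Sigma$, or is *consistent*, exactly when no two of its rows conflict.

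An attribute $B$ is *bound in* a closed set $E$ if $B\in E$ and $E-B$ is not closed. It is *bound* if it is bound in $\mathcal A$, and *free* otherwise. Removing a free attribute from a closed set leaves a closed set. A free attribute belongs to $\mathrm{cl}(X)$ only if it belongs to $X$.

*Minimal FDs and Components.* An FD $X\to B$ is *minimal* if $B\in\mathrm{cl}(X)\setminus X$ and no proper subset of $X$ determines $B$. Its *scope* is $\mathrm{cl}(X)$. The minimal FDs are equivalent to $\Sigma$.

The *components* of $\Sigma$ are the connected components of the hypergraph on $\mathcal A$ with an edge $X+B$ for each minimal FD $X\to B$. We regard a component, or a closed set, as an FD set by equipping it with the minimal FDs inside it. An attribute is *common* in such a set if it occurs in the left-hand side of each of these FDs.

*The Deletion Test.* The following test is due to Livshits, Kimelfeld, and Roy (2020). Discard trivial FDs, and erase from all FDs the first of these attribute sets that exists:

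1. an attribute that occurs in every left-hand side;
2. the right-hand side of an FD with empty left-hand side;
3. the union of two distinct left-hand sides $X_1,X_2$ with equal closures, such that every left-hand side contains $X_1$ or $X_2$.

Repeat as long as possible. The set *passes* if only trivial FDs remain.

**Theorem A** (Livshits, Kimelfeld, and Roy 2020). *If $\Sigma$ passes the deletion test, a minimum-weight set of rows whose deletion makes a table consistent can be computed in polynomial time. Otherwise this is NP-hard, even for unit weights.*

## 3 Repairing and Querying Inconsistent Tables

*Update Repairs.* An *update* of a table replaces the values in some of its cells by arbitrary values. Changing a cell costs the weight of its row. An *optimal update* is a consistent update of minimum cost.

> **Problem:** U-REPAIR($\Sigma$)
> **Input:** A table $T$ and an integer $k$.
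> **Question:** Does $T$ have a consistent update of cost at most $k$?

A row is a *brave* answer if some optimal update leaves it unchanged, and an *AR* (certain) answer if every optimal update does.

*Subset Repairs.* A *subset repair* of an unweighted table without repeated rows is a maximal consistent set of its rows. The *frequency* of a row is the fraction of subset repairs that contain it.

Both notions arise in the SHACL setting of Ahmetaj, Merkl, and Pichler (2024).

**Example 1.** Represent the rows of an unweighted table by nodes, and the attributes by properties. If all FDs have a single attribute on the left, target every row with the shape

$$\bigwedge_{A\in\mathcal A} {=_1}A\ \wedge \bigwedge_{A\to B\,\in\,\Sigma}{\le_1}(A\cdot A^-\cdot B).$$

Allow the addition of any fact that gives a cell another value, taken from the table or from a large enough stock of new values. Changing a cell then takes one deletion and one addition. Hence the cardinality-minimal repairs of the graph are the optimal updates of the table.

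Next, target every node with ${\le_1}p\wedge{\le_1}p^-$ and allow no additions. The inclusion-minimal repairs are then the subset repairs of the relation $p$ under $\{A\to B,B\to A\}$.

*Overview.* We call $\Sigma$ a *chain* if it is equivalent to a set of FDs whose left-hand sides are linearly ordered by inclusion. Tame components are defined in Section 4. Table 1 places our results next to the known ones. Throughout, $\Sigma$ is fixed and the table is the input.

| Task | Polynomial time if | Otherwise | Reference |
|---|---|---|---|
| Cheapest deletion | $\Sigma$ passes the deletion test | NP-hard | Theorem A |
| Optimal update | all components are tame | NP-hard | **Theorem 1** |
| Brave and AR answers over optimal updates | all components are tame | NP-hard (Turing) | **Theorem 2** |
| Counting subset repairs exactly | $\Sigma$ is a chain | #P-complete | Livshits, Kimelfeld, and Wijsen (2021) |
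| Approximate counting, sampling, frequencies | $\Sigma$ is a chain | intractable unless NP = RP | **Theorem 4** |

*Table 1: Dichotomies for repairs under FDs.*

## 4 Update Repairs

We begin with the easy cases.

**Definition 1.** A component is *tame* if one of the following holds.

1. It has a single attribute.
2. It has a common attribute and passes the deletion test.
3. It is *surrogate*: its attribute set is $X_0+C$ with $X_0\neq\emptyset$ and $C\notin X_0$, and its FDs are equivalent to $\{X_0\to C,\ C\to X_0\}$.

**Example 2.** The FDs $\mathit{course},\mathit{term}\to\mathit{id}$ and $\mathit{id}\to\mathit{course},\mathit{term}$ form a surrogate component. After adding $\mathit{id}\to\mathit{room}$, the set still passes the deletion test but is no longer tame.

Different components share no attribute, so they can be repaired independently and their costs add up. A component with one attribute has either no FD or the FD $\emptyset\to B$, which is handled by a weighted majority vote.

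In any component, the rows that a consistent update leaves unchanged are consistent. So updating costs at least as much as deleting. In the following two situations the costs are equal, because each deleted row can be repaired by changing one cell.

- If there is a common attribute $K$, give each deleted row its own new value in $K$. All sets that miss $K$ are closed. This observation is due to Livshits, Kimelfeld, and Roy.
- If the component is surrogate, consider the $X_0$-value of a deleted row. If a retained row has this value, copy its $C$-value. Otherwise use a new $C$-value that depends only on the $X_0$-value. Afterwards the $X_0$-values and the $C$-values are in bijection.

In a surrogate component, a cheapest deletion is given by a maximum-weight matching between $X_0$-values and $C$-values. Together with Theorem A, this shows that tame components can be repaired in polynomial time. No other component can, unless P = NP.

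**Theorem 1.** *Let $\Sigma$ be a set of FDs. If all its components are tame, an optimal update can be computed in polynomial time. Otherwise U-REPAIR($\Sigma$) is NP-complete, even for unit weights.*

*Proof sketch.* The first part was shown above. The difficulty in the second is that a row can be repaired in many ways, and their costs depend on all of $\Sigma$. We control this with *switches*, which are groups of pairwise conflicting heavy rows. Exactly one row of each switch survives, and the light rows must adapt to the survivors.

Switches first show that $\Sigma$ is hard unless every bound attribute is determined in one least closed set, and is used in left-hand sides in essentially one way. We then take a smallest hard candidate. Its maximal proper scopes are tame, and a reduction from MAX-CUT shows that they are disjoint.

Three cases remain: all of these scopes have common attributes, one of them is surrogate, or there are none. Each case is hard by reductions from MAX-CUT or three-dimensional matching. The appendix contains the full proof. ∎

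The same boundary applies to query answering.

**Theorem 2.** *If all components of $\Sigma$ are tame, brave and AR answers can be decided in polynomial time. Otherwise both problems are NP-hard under polynomial-time Turing reductions.*

*Proof.* ▶ (Membership) Multiply all weights by $|\mathcal A|+1$, and then increase the weight of the given row by 1. The new optimal cost reveals the least number of cells of this row that an optimal update of the original table changes. Decreasing the weight by 1 instead reveals the greatest such number.

▶ (Hardness) We compute the optimal cost of a table $T$ with an oracle for either problem. Given a row $p$, multiply the weights of $T$ by $|\mathcal A|+1$ and add $p$ with weight 1. Then $p$ is a brave answer if and only if it is an AR answer, if and only if some optimal update of $T$ has no conflict with $p$. So the oracle tests this last property.

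Pick a row $t$ of $T$. Up to renaming new values, there are polynomially many rows $p$. Among those with the property, choose one at least Hamming distance $d$ from $t$. Take an optimal update that has no conflict with $p$. Its version of $t$ also has the property, so replacing that version by $p$ does not increase the cost. Hence some optimal update turns $t$ into $p$.

Now replace $t$ by $p$, with a weight larger than the cost of changing all cells of the original table. Rows with this weight stay unchanged in every optimal update, and the optimal cost drops by exactly $d$ times the weight of $t$. Repeating this for each original row gives the optimal cost. Theorem 1 completes the proof. ∎

## 5 Counting and Sampling Subset Repairs

All matchings of a graph can be counted approximately (Jerrum and Sinclair 1989), and so can the perfect matchings of a bipartite graph (Jerrum, Sinclair, and Vigoda 2004). For some other structures, maximality is known to make approximate counting NP-hard (Goldberg, Gysel, and Lapinskas 2016). We show that it does so for matchings.

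The idea is to use a complete bipartite graph whose sides differ in size by one. It absorbs one outside vertex without gaining any matchings, but each further vertex multiplies their number. A typical maximal matching therefore sends the outside vertices to as few such graphs as possible.

**Theorem 3.** *There are constants $c>1$ and $\Delta$ such that, on bipartite graphs with $N$ edges and maximum degree at most $\Delta$, it is NP-hard to approximate the number of maximal matchings within a factor of $c^N$. Unless NP = RP, no polynomial-time algorithm samples maximal matchings of these graphs within total variation distance $1/2$ of the uniform distribution.*

*Proof.* Let $\tau(G)$ be the size of a minimum vertex cover of $G$. There is a $\delta>0$ for which it is NP-hard to distinguish $\tau(G)\le k$ from $\tau(G)\ge k+\delta n$, given $k$ and a cubic graph $G=(V,E)$ on $n$ vertices (Alimonti and Kann 2000). Fix an integer $m\ge2$ with $m^\delta\ge 84$.

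We build a bipartite graph $H$. For each $v\in V$, take a complete bipartite graph with sides $L_v$ of size $m$ and $R_v$ of size $m+1$. For each edge $uv\in E$, add a *terminal* adjacent to all of $R_u\cup R_v$. The graph $H$ has bounded degree and $O(n)$ edges.

Consider a maximal matching. Let $j_v\le3$ be the number of terminals matched into $R_v$, and call $v$ *open* if $j_v\ge1$. Fix these terminals.

- If $j_v=0$, all of $L_v$ is matched and one vertex of $R_v$ is left over. There are $(m+1)!$ ways to do this.
- If $j_v\ge1$, all of $R_v$ is matched, using $m+1-j_v$ vertices of $L_v$. There are $\binom{m}{j_v-1}(m+1)!$ ways to do this.

A terminal can stay unmatched exactly when both of its endpoints are open. So the number of maximal matchings is $((m+1)!)^n\,Q$, where

$$Q=\sum_{\varphi}\ \prod_{v\text{ open}}\binom{m}{j_v-1}.$$

Here $\varphi$ ranges over the partial assignments of edges to endpoints in which each unassigned edge has two open endpoints. There are at most $3^{|E|}$ of them, and in each the open vertices form a vertex cover.

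For $j\in\{1,2,3\}$ we have $m^{j-1}/4\le\binom m{j-1}\le m^{j-1}$. An assignment with $o$ open vertices thus contributes at most $m^{|E|-o}$. Assigning every edge to an endpoint in a minimum cover contributes at least $4^{-n}m^{|E|-\tau(G)}$. Therefore

$$4^{-n}\,m^{|E|-\tau(G)}\ \le\ Q\ \le\ 3^{|E|}\,m^{|E|-\tau(G)}.$$

Since $|E|=3n/2$ and $4\cdot3^{3/2}<21$, the values of $Q$ in the two cases differ by a factor of more than $4^n$. An approximation within a factor of $2^n$ tells them apart.

If $\tau(G)\le k$, the same bounds show that at most a $4^{-n}$ fraction of the maximal matchings open $k+\delta n$ or more vertices. A sampler would then find a vertex cover smaller than $k+\delta n$ with probability at least $1/4$. In the other case no such cover exists. This puts the gap problem in RP. ∎

If $\Sigma$ is a chain, subset repairs can be counted and sampled in polynomial time (Livshits, Kimelfeld, and Wijsen 2021; Calautti et al. 2022). Frequencies can then be computed as well, because the repairs containing a row correspond to the repairs of the table without that row and the rows it conflicts with. In all other cases even approximation fails.

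**Theorem 4.** *Suppose that $\Sigma$ is not a chain. For some $c>1$, it is NP-hard to approximate the number of subset repairs of a table with $N$ rows within a factor of $c^N$. Moreover, unless NP = RP, no randomized algorithm does either of the following:*

- *sample subset repairs within total variation distance $1/2$ of uniform in polynomial time;*
- *estimate the frequency of a given row within $\pm\varepsilon$ in time polynomial in $N$ and $1/\varepsilon$.*

*Proof.* We first encode matchings as repairs, following Livshits, Kimelfeld, and Wijsen (2021).

Suppose that the intersection of any two non-closed sets is non-closed. Let $X_1$ be the least non-closed set, and let $X_{i+1}$ be the least non-closed superset of $\mathrm{cl}(X_i)$, as long as these exist. A non-closed set that respects all FDs $X_i\to\mathrm{cl}(X_i)$ would contain every $\mathrm{cl}(X_i)$, by induction on $i$. This is impossible for the last one. So these FDs are equivalent to $\Sigma$, and $\Sigma$ is a chain.

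Hence there are non-closed sets $Z_1,Z_2$ whose intersection $I$ is closed. For each edge $xy$ of a bipartite graph, create a row with a fixed constant on $I$, the value $x$ on $Z_1\setminus I$, the value $y$ on $Z_2\setminus I$, and the value $xy$ elsewhere. Two rows conflict exactly when their edges meet. So the subset repairs are the maximal matchings, and Theorem 3 gives the claims on counting and sampling.

For frequencies we use the standard self-reduction (Jerrum, Valiant, and Vazirani 1986). Some row has frequency at least $1/N$. Estimate all frequencies within $1/(10N^2)$, and take a row with the largest estimate. Remove it and the rows it conflicts with, count the repairs of the rest recursively, and divide by the estimate. This approximates the number of repairs within a constant factor, which implies NP = RP. ∎

## 6 Conclusion and Future Work

We have classified all FD sets with respect to optimal updates, and with respect to approximate counting and sampling of subset repairs. Through Example 1, the first classification also gives the exact tractability boundary for cardinality-minimal repairs in a natural class of SHACL shapes graphs. The second shows that sampling repairs is already hard for one property that is functional in both directions.

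Our lower bounds for updates use weights or, equivalently, repeated rows. We have not shown that they hold for unweighted tables without repetitions. Nor have we shown that they strengthen to APX-hardness, as they do for deletions. It would also be interesting to extend both dichotomies to conditional FDs and to general cardinality constraints.

# Appendix

We prove the second part of Theorem 1. Call an FD set *hard* if its U-REPAIR problem is NP-hard. Membership in NP is clear.

All weights below are polynomially bounded. A row of weight $w$ can be replaced by $w$ copies of weight 1 without changing the optimal cost, since all copies can imitate the cheapest one.

If one component is hard, so is $\Sigma$: fill all other columns with a constant. We therefore assume that **$\Sigma$ is connected and has at least two attributes**. In particular, $\emptyset$ is closed. Every scope is then connected too, because each attribute in $\mathrm{cl}(X)\setminus X$ is the right-hand side of a minimal FD with a nonempty left-hand side inside $X$.

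## A Tools

**Lemma 1.** *If a closed set $E$ is hard, then $\Sigma$ is hard.*

*Proof.* Extend each row of a table over $E$ by its own new value in all other columns. A consistent update of the original table extends at no cost. Conversely, the projection of a consistent table to $E$ is consistent. ∎

**Lemma 2.** *If an FD set passes the deletion test, then all minimal FDs with the same right-hand side have the same scope.*

*Proof.* We use induction on the run of the test. Let $R$ be the first erased set, and let $\mathrm{cl}'$ be the closure operator after erasing it. The *triggers* of this step are $R$ under rule 1, $\emptyset$ under rule 2, and $X_1,X_2$ under rule 3. A set that contains no trigger is closed. If $X$ contains a trigger, then $\mathrm{cl}(X)=R\cup\mathrm{cl}'(X\setminus R)$.

Let $X\to B$ be minimal, so that $X$ contains a trigger. If $B\in R$, then $X$ is a trigger by minimality, and its scope is $R\cup\mathrm{cl}'(\emptyset)$. Otherwise $X\setminus R\to B$ is minimal for $\mathrm{cl}'$, and the induction hypothesis applies. ∎

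*Values.* Vertices, edges and other objects of a source instance serve as distinct values. The symbol $*$ is one further value.

*Switches.* A *switch* is a nonempty set of pairwise conflicting rows. In each reduction, the rows of switches have a common weight $W$. All other rows, called *clients*, have weight 1. We take $W$ larger than the number of cells in clients, and put $b=W\sum_S(|S|-1)$, where $S$ ranges over the switches.

At most one row of a switch can stay unchanged. So a consistent update of cost below $b+W$ leaves exactly one row of each switch unchanged, its *winner*, and spends at least $b$ on the *losers*.

In reductions with clients, it therefore suffices to do two things. We bound from below what the clients must pay for given winners. We then exhibit a consistent update that meets this bound and changes one cell per loser. Rows that differ only in one bound attribute always form a switch, and there each loser can simply copy the winner.

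*Source Problems.* MAX-CUT, 3-colourability, three-dimensional matching, and satisfiability of CNF formulas whose clauses are purely positive or purely negative are NP-hard (Garey and Johnson 1979). We use MAX-CUT for a simple graph $(V,E)$ in two forms.

- **Pairs.** Let $\sigma\colon V\to\{0,1\}$. A pair $(uv,s)\in E\times\{0,1\}$ is *missed* if $\sigma(u)\ne s$ and $\sigma(v)\neq s$. The number of missed pairs equals the number of uncut edges, so it is NP-hard to minimize.
- **Terms.** Take the vertices as *left* variables and the pairs $w=(uv,s)$ as *right* variables, all Boolean. Each $w$ has two *terms*, $(u{=}s)\wedge(w{=}0)$ and $(v{=}s)\wedge(w{=}1)$. Two terms share at most one variable, and both literals of a variable occur equally often. If $\sigma$ leaves $e$ edges uncut, its extensions make at most $2|E|-e$ and at least $e$ terms true, and both bounds are attained. So the number of true terms is NP-hard to maximize and NP-hard to minimize.

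## B Full Proofs for Bound Attributes

Let $B$ be bound and let $Z\subseteq\mathcal A-B$. We call $Z$

- *joining* if $Z+B$ is closed and $Z$ is not;
- *separating* if $Z$ is closed and $Z+B$ is not;
- *neutral* if both are closed.

Suppose that two rows agree outside $B$ exactly on $Z$. If $Z$ is joining, they avoid a conflict exactly when their $B$-values are equal. If $Z$ is separating, they do so exactly when their $B$-values differ. If $Z$ is neutral, they never conflict.

**Lemma 3.** *Either $\Sigma$ is hard, or every bound attribute $B$ has the following properties.*

*(a) There is a least closed set $C_B$ in which $B$ is bound.*

*(b) If $B$ has a separating set, then it has a least one, $Z_B$, and $\mathrm{cl}(Z_B+B)=C_B$.*

*Proof.* In the *list problem* for $B$, we are given rows that are defined outside $B$, each with a nonempty list of values. We must choose the $B$-values from the lists so that the table is consistent. Turn each row into a switch with one row per list entry, and use no clients. Then cost $b$ is attainable exactly when such a choice exists. So $\Sigma$ is hard whenever the list problem is NP-hard.

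▶ (A separating $Z$ for which $Z^+=\mathrm{cl}(Z+B)-B$ is closed) Then $Z^+$ is neutral. Take a formula whose clauses are purely positive or purely negative. For each clause, create a row with $*$ on $Z$, the sign of the clause on $Z^+\setminus Z$, and the clause itself elsewhere. Its list consists of the variables of the clause.

Rows of equal sign agree outside $B$ on $Z^+$, and rows of opposite sign on $Z$. A choice is thus consistent exactly when no variable is chosen by both a positive and a negative clause. Such a choice exists if and only if the formula is satisfiable.

▶ (A minimal separating $Z$ and a joining $J$ with $Z\not\subseteq J$) The set $I=Z\cap J=Z\cap(J+B)$ is closed and properly contained in $Z$, so it is neutral. Take a graph. For each vertex $v$ and incident edge $e$, create a row with $*$ on $I$, the value $v$ on $J\setminus I$, the value $e$ on $Z\setminus I$, and $(v,e)$ elsewhere. Its list is $\{1,2,3\}$.

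Outside $B$, two rows agree on $J$ if they share the vertex, on $Z$ if they share the edge, and on $I$ otherwise. So the consistent choices are the proper 3-colourings.

▶ (Two minimal separating sets $Z_1\ne Z_2$) Again $I=Z_1\cap Z_2$ is neutral. For each cell $(x,y)$ of a partial Latin square, create a row with $*$ on $I$, the value $x$ on $Z_1\setminus I$, the value $y$ on $Z_2\setminus I$, and $(x,y)$ elsewhere. Its list is the prescribed symbol if there is one, and all symbols otherwise. The consistent choices are the completions of the square, and their existence is NP-hard to decide (Colbourn 1984).

Suppose that $B$ has a separating set and none of these three cases occurs. By the third case, there is a least separating set $Z_B$. By the first, $B$ is bound in $\mathrm{cl}(Z_B+B)$. By the second, every joining set $J$ contains $Z_B$, so the closed set $J+B$ contains $\mathrm{cl}(Z_B+B)$. This proves (a) and (b).

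If $B$ has no separating set, then (b) is vacuous. Property (a) can then fail only in the following case.

▶ (No separating set, and two minimal joining sets $J_1\ne J_2$) Let $I=J_1\cap J_2$. The set $I+B$ is closed and $I$ is not joining, so $I$ is neutral.

We reduce from 3-terminal cut: label the vertices of a graph with $1,2,3$, where three terminals have fixed distinct labels, so as to minimize the number of edges with differently labelled ends. This is NP-hard (Dahlhaus et al. 1994). By subdividing every edge, we may assume that the graph is simple and bipartite.

For each vertex $x$, create a switch whose rows have $*$ on $I$, an admissible label of $x$ on $B$, and $x$ elsewhere. For each edge $e=xy$, with $x$ on the first side, create three clients. They have $*$ on $I$, the value $x$ on $J_1\setminus I$, the value $y$ on $J_2\setminus I$, the values $1,2,3$ respectively on $B$, and $e$ elsewhere.

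Consider the least cost of making these three clients consistent with each other and with the winners of $x$ and $y$. If the winners have the same label, this cost is 2. Otherwise each client conflicts with a winner, and the cost is some $\gamma\ge3$. By symmetry, $\gamma$ does not depend on the two labels. It remains to show that these local optima can be attained simultaneously.

Choose a local optimum for every edge. Rename values so that, outside column $B$, each value either occurs in the same column of one of the two winners or is private to the edge. Distinct winners agree on $I$ or $I+B$, so they do not conflict.

Let $r$ be an updated client of $e$, and let $h$ be the winner of an end of $e$. Let $r'$ be an updated client of another edge, with $h'$ the winner of one of its ends, or let $r'=h'$ be the winner of a vertex not on $e$. If the two edges share a vertex, take its winner as both $h$ and $h'$. Outside $B$, the rows $r$ and $r'$ then agree exactly on the closed set

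$$M=\mathrm{ag}(r,h)\cap\mathrm{ag}(h,h')\cap\mathrm{ag}(h',r').$$

If $B\in M$, their agree set is $M$. Otherwise it is $M$ or $M+B$, and both are closed because $B$ has no separating set. So the update is consistent.

The optimal cost is therefore $b+2|E|+(\gamma-2)k$, where $k$ is the size of a minimum 3-terminal cut. ∎

We also record the following fact.

> $(\ast)$ If $X\to Y$ is minimal and $B\in X$ is bound, then $\mathrm{cl}(X-B)$ is separating for $B$.

Indeed, by minimality this closed set contains neither $B$ nor $Y$, and together with $B$ it determines $Y$.

The next lemma provides a gadget that we use twice.

**Lemma 4.** *Let $Z\neq\mathcal A$ and $\mathrm{cl}(Z)=\mathcal A$. Let $P,Q\subseteq Z$ be disjoint, with $A\in P$ and $C\in Q$. Then $\Sigma$ is hard if the following conditions hold.*

1. *$C\in\mathrm{cl}(P)$ and $A\in\mathrm{cl}(Q)$.*
2. *$\mathcal A\setminus\{A,C\}$ and $Z\setminus\{A,C\}$ are closed.*
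3. *Either $|\mathcal A\setminus Z|=1$, or $Z-K$ is closed for some free attribute $K\in Z$.*

*Proof.* We reduce from minimizing missed pairs. The switch of a vertex $u$ consists of rows $h_{u,0}$ and $h_{u,1}$. The row $h_{u,s}$ has $u$ on $A$ and $C$, has $*$ on the rest of $Z$, and has $s$ outside $Z$. The winners $h_{u,\sigma(u)}$ define $\sigma$.

The client of $(uv,s)$ is $h_{u,s}$ with the value of $C$ replaced by $v$. Equivalently, it is $h_{v,s}$ with the value of $A$ replaced by $u$.

This client agrees with the winner of $u$ on $P$ but not on $C$. It agrees with the winner of $v$ on $Q$ but not on $A$. So it must be changed. Suppose that only one cell changes. Then $P$ or $Q$ is untouched, say $P$. The change must set $C$ to $u$. The client now agrees with the winner of $u$ on $Z$ and must equal it, so $\sigma(u)=s$. Hence every client costs at least 1, and the client of a missed pair costs at least 2.

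Conversely, fix $\sigma$. If $|\mathcal A\setminus Z|=1$, let each loser copy its winner. Otherwise give each loser its own new value in $K$. Two rows of the same switch now agree on $\mathcal A$ or on $Z-K$. Rows of different switches agree on one of the sets in condition 2, possibly with $K$ removed. All these sets are closed.

Let the client of $(uv,s)$ copy the updated row $h_{u,s}$ or $h_{v,s}$, choosing a winner if possible. This costs 2 if the pair is missed and 1 otherwise. ∎

## C Full Proof of Theorem 1

We show by induction on $|\mathcal A|$ that a connected $\Sigma$ is hard if it is not tame.

If $\Sigma$ has a common attribute, it fails the deletion test. Updating then costs the same as deleting, so Theorem A gives hardness. If some *proper* scope, meaning a scope other than $\mathcal A$, is not tame, then the induction hypothesis and Lemma 1 apply. Using Lemma 3, we may therefore assume the following:

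- $\Sigma$ has no common attribute and is not surrogate;
- every proper scope has a common attribute and passes the deletion test, or is surrogate;
- every bound attribute satisfies (a) and (b) of Lemma 3.

Each $C_B$ is a scope. Indeed, it contains a minimal FD with right-hand side $B$, and $B$ is bound in the scope of that FD.

**Lemma 5.** *Let $E$ be a proper scope.*

1. *If $F\in E$ is bound, then $C_F\subseteq E$.*
2. *A common attribute of $E$ is free.*
3. *There is a bound attribute $B$ with $C_B=E$. We call it a* top attribute *of $E$.*

*Proof.* (1) Since $E$ is connected, $F$ occurs in a minimal FD inside $E$. If it is the right-hand side, then $F$ is bound in $E$. Otherwise $(\ast)$ gives a separating set inside $E$. Then $Z_F+F\subseteq E$, and so $C_F\subseteq E$.

(2) If a common attribute were bound, then by (1) it would be the right-hand side of a minimal FD inside $E$. It would thus be missing from the left-hand side of that FD.

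(3) Let $X\to B$ be minimal with scope $E$. Then $C_B\subseteq E$ is also the scope of a minimal FD with right-hand side $B$. If $E$ passes the deletion test, Lemma 2 gives $C_B=E$. If $E$ is surrogate, it contains no other scope. ∎

**Lemma 6.** *If two incomparable proper scopes $E_1,E_2$ intersect, then $\Sigma$ is hard.*

*Proof.* We first find a free attribute $F$ in $I=E_1\cap E_2$. Take any attribute of $I$. If it is bound, then $I$ contains a scope by Lemma 5(1). So $E_1$ properly contains a scope and is not surrogate. A common attribute of $E_1$ lies in that scope, hence in $I$, and it is free by Lemma 5(2).

Let $B_i$ be a top attribute of $E_i$. By Lemma 5(1), $B_i\notin I$.

We reduce from maximizing true terms. For each term, create a row of weight 1 with the following values:

- $*$ on $I$;
- its left literal on $B_1$, and its left variable on the rest of $E_1\setminus I$;
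- its right literal on $B_2$, and its right variable on the rest of $E_2\setminus I$;
- the term itself elsewhere.

Two rows agree on $E_i$ if they share a literal, on $E_i-B_i$ if they contain opposite literals, and on $I$ otherwise. So two rows conflict exactly when their terms contradict each other.

All these agree sets become closed when $F$ is removed. This is clear for $I$ and $E_i$. For $E_i-B_i$, note that $E_i-F$ is a closed proper subset of $C_{B_i}$, so $B_i$ is not bound in it.

Hence a row escapes all its conflicts by taking its own new value in $F$. The optimal cost is the number of terms minus the greatest number of terms that can be true together. ∎

By Lemma 6, we may assume that the maximal proper scopes $D_1,\dots,D_m$ are pairwise disjoint. Call a minimal FD *global* if its scope is $\mathcal A$. Every other minimal FD lies inside some $D_j$. This has two consequences.

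> $(\dagger)$ A set is closed if it contains no left-hand side of a global FD and meets every $D_j$ in a closed set.
>
> $(\ddagger)$ The left-hand side of a global FD contains every free attribute.

Since $\Sigma$ is connected, there is a global FD $X\to Y$. Put

$$Z=X\cup\bigcup_j\mathrm{cl}(X\cap D_j).$$

Then $Y\notin Z$, since otherwise minimality would give $X\subseteq D_j$ for some $j$. So $Z\ne\mathcal A=\mathrm{cl}(Z)$, and every $Z\cap D_j$ is closed. By $(\dagger)$ and $(\ddagger)$, removing one or more free attributes from $Z$ leaves a closed set.

We distinguish three cases.

### Case 1: $m\geq1$, and every $D_j$ has a common attribute $K_j$

Each $K_j$ is free. If $m=1$, then $K_1$ would be common in $\Sigma$ by $(\ddagger)$. So $m\ge2$. Let $B_1$ and $B_2$ be top attributes of $D_1$ and $D_2$.

We reduce from minimizing true terms. For each term, create two rows $t$ and $t'$ of weight 1. The row $t$ has

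- the left literal on $B_1$ and the left variable on $D_1-B_1$;
- the right literal on $B_2$ and the right variable on $D_2-B_2$;
- the term itself elsewhere.

The row $t'$ equals $t$ on $Z$ and has its own new value elsewhere. Thus $t$ and $t'$ conflict.

We say that $t$ is *attached* to both of its literals. The row $t'$ is attached to the left literal if $D_1\subseteq Z$,and to the right literal if $D_2\subseteq Z$. The two literals of a variable have equally many attached rows. Let $N$ be the sum of these numbers over all variables. We claim that the optimal cost is $N$ plus the least possible number of true terms.

▶ (Lower bound) Two rows attached to opposite literals agree on $D_i-B_i$ but not on $B_i$. So one of them must be changed inside $D_i$. Hence every variable has a literal all of whose attached rows are changed inside $D_i$. Declare one such literal false for each variable. This accounts for $N$ distinct cells. None of them lies in the rows of a true term, and these two rows conflict, so each true term requires one more change.

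▶ (Upper bound) Fix an assignment. Give every row attached to a false left literal a new value in $K_1$. Give every row attached to a false right literal a new value in $K_2$. For each true term, give $t$ a new value in $K_1$. All new values are distinct.

The two rows of a term now agree on $Z$ minus at least one free attribute, which is closed.

Rows of different terms agree only inside one $D_i$. Before the update, their agree set was $\emptyset$, $D_i$ or $D_i-B_i$, or, if $D_i\not\subseteq Z$, the set $Z\cap D_i$ with or without $B_i$. The last two are closed, because $B_i$ is not bound in a proper closed subset of $D_i$. The set $D_i-B_i$ arises only for rows attached to opposite literals, and one of these has a new value in $K_i$. Subsets of $D_i$ that miss $K_i$ are closed. So the update is consistent.

### Case 2: some $D_j$ is surrogate

For a surrogate $D=D_j$, we write $D=X_0+C$ and pick $A\in X_0$. The closed subsets of $D$ are $D$ itself and the proper subsets of $X_0$.

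▶ (Some surrogate $D$ has $\mathrm{cl}(\mathcal A\setminus D)=\mathcal A$) We reduce from minimizing missed pairs. All rows have $*$ on $X_0-A$.

The switch of a vertex $u$ has two rows, one for each $s\in\{0,1\}$, with $u$ on $A$, the value $(u,s)$ on $C$, and $u$ outside $D$. The winners define $\sigma$. The pair $(uv,s)$ has two clients $t$ and $t'$, both with the value $(uv,s)$ outside $D$. On $A$ and $C$ they have the values

$$t:\ u,\ (v,s)\qquad\text{and}\qquad t':\ v,\ (u,s).$$

The client $t$ agrees with the winner of $u$ on $X_0$ but not on $C$, so it must change inside $D$. The same holds for $t'$ and the winner of $v$.

Suppose that each changes only one cell. Then they still agree outside $D$, and so they must become equal. As they differ exactly on $A$ and $C$, their common values there are $u,(u,s)$ or $v,(v,s)$. Consistency with the winners forces $\sigma(u)=s$ or $\sigma(v)=s$. So the two clients cost at least 2, and at least 3 if the pair is missed.

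Conversely, let each loser copy its winner. Let both clients take the $D$-values of the winner of $u$ or of $v$, choosing a vertex with $\sigma$-value $s$ if possible. This costs 3 for a missed pair and 2 otherwise. Every agree set is now $\mathcal A$, $D$ or $X_0-A$, so the update is consistent.

▶ (No surrogate $D$ has this property) Then the left-hand side $X'$ of every global FD meets every surrogate $D=X_0+C$. We claim that $X'$ contains $C$ or all of $X_0$.

Suppose that $C\notin X'$, and let $A'\in X'\cap X_0$. The set $X_0-A'$ is a minimal separating set for $A'$, so it equals $Z_{A'}$. By $(\ast)$, it is contained in $\mathrm{cl}(X'-A')$. This closure is not $\mathcal A$, so it is computed without global FDs. It therefore meets $D$ in the closure of $(X'-A')\cap D$. That set is a proper subset of $X_0$ and hence already closed. So $X_0\subseteq X'$, which proves the claim.

It follows that $Z$ contains every surrogate $D_j$, and so $Y$ lies in none of them. If there is a free attribute $K$, then $K\in Z$ and $Z-K$ is closed. If there is none, then every $D_j$ is surrogate by Lemma 5(2), and we replace $Z$ by $\mathcal A-Y$. Either way, $Z\neq\mathcal A=\mathrm{cl}(Z)$, every $Z\cap D_j$ is closed, and condition 3 of Lemma 4 holds.

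Fix a surrogate $D$, and put $P=X_0$ and $Q=\{C\}$. By the claim, neither $\mathcal A\setminus\{A,C\}$ nor $Z\setminus\{A,C\}$ contains a global left-hand side. Both sets meet $D$ in the closed set $X_0-A$, so both are closed by $(\dagger)$. Lemma 4 gives hardness.

### Case 3: $m=0$

Now all minimal FDs are global. Call a minimal set with closure $\mathcal A$ a *key*. A set other than $\mathcal A$ is closed exactly when it contains no key.

Since there is no common attribute, every attribute is missing from some key and is therefore bound. If $B$ lies in a key $P$, then $P-B$ is a minimal separating set for $B$. By Lemma 3(b), $B$ lies in no other key. So the keys $P_1,\dots,P_r$ are pairwise disjoint, and $r\ge2$.

▶ ($r=2$, and some attribute $Y'$ lies in no key) Apply Lemma 4 with $Z=\mathcal A-Y'$, $P=P_1$, $Q=P_2$, and any $A\in P_1$ and $C\in P_2$.

▶ ($r=2$ and $\mathcal A=P_1\cup P_2$) Since $\Sigma$ is not surrogate, both keys have at least two attributes. Pick $A\in P_1$ and distinct $C,Y'\in P_2$. We again reduce from minimizing missed pairs.

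Each vertex $u$ has two switches, $\{h_{u,0},h_{u,1}\}$ and $\{g_{u,0},g_{u,1}\}$. The row $h_{u,s}$ has $u$ on $A$ and $C$, has $s$ on $Y'$, and has $*$ elsewhere. The row $g_{u,s}$ equals $h_{u,s}$ on $P_2$, and has a new value $u'$ on all of $P_1$. Since $h_{u,s}$ and $g_{u,s}$ conflict, the winners are $h_{u,\sigma(u)}$ and $g_{u,1-\sigma(u)}$ for some $\sigma$. For every $\sigma$, no two of these rows agree on a key.

The client of $(uv,s)$ is $h_{u,s}$ with the value of $C$ replaced by $v$. It agrees with the winner $h_{u,\sigma(u)}$ on $P_1$. It agrees on $P_2$ with whichever of $h_{v,s}$ and $g_{v,s}$ is a winner. It differs from both winners, so it must be changed.

A single change leaves one of the two keys untouched, so it must turn the client into one of these two winners. The client differs from each of $h_{u,s}$ and $h_{v,s}$ in one cell, from $h_{u,1-s}$ in two cells, and from $g_{v,s}$ in $|P_1|\ge2$ cells. So it costs at least 2 if the pair is missed, and at least 1 otherwise. Copying a winner attains these costs.

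▶ ($r\ge3$) Pick $A_i\in P_i$ for each $i$. All rows have $*$ outside $\{A_1,\dots,A_r\}$, so two rows agree on $P_i$ exactly when they agree on $A_i$.

We reduce from three-dimensional matching, with three classes of $n$ elements and a set $\mathcal T$ of triples that covers every element. The rows are as follows.

- Each triple $e$ has a client with the value $e$ on all $A_i$.
- Each element $x$ of class $i\le3$ has a switch with one row for each triple $e\ni x$. This row has $e$ on $A_i$ and $x$ on the other $A_j$.
- For each $i>3$ and each triple $e$, there is a one-row switch with $e$ on $A_i$ and $(e,i)$ on the other $A_j$.

No two winners agree on a key. Let $j_e$ be the number of keys that the client of $e$ shares with winners. Whatever the winners are, $\sum_e j_e=3n+(r-3)|\mathcal T|$.

The client of $e$ must either change a cell in each of these $j_e$ keys or become equal to a winner. The latter costs at least $r-1$. So the client costs at least $\min(j_e,r-1)$. These costs can be attained simultaneously. If $j_e=r$, the client copies a winner with which it shares a key. Otherwise it takes its own new values in the shared $A_i$.

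Hence the clients cost $3n+(r-3)|\mathcal T|$ in total, minus the number of triples with $j_e=r$. These are the triples selected by the switches of all three of their elements. They form a matching, and every matching can be selected in this way. So the optimal cost determines the size of a maximum three-dimensional matching.

This completes the case analysis, and with it the proof of Theorem 1. ∎
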